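\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}\ }

\title{Asymptotics of Constrained Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constrained Ramsey number $f(S,T)$ is the least $n$ for which every edge coloring of $K_n$, from an unlimited palette, contains a monochromatic copy of $S$ or a rainbow copy of $T$. Let $S$ be a tree with $s$ edges and $P_t$ the path with $t$ edges. Jamison, Jiang, and Ling conjectured that $f(S,P_t)=O(st)$. Loh and Sudakov proved this up to a factor of $\log t$, which Gishboliner, Milojevi\'c, Sudakov, and Wigderson reduced to a factor of inverse Ackermann type. We remove the extra factor and determine the leading constant: $f(S,P_t)=(1+o(1))st$ as $s,t\to\infty$, for every tree $S$ and with no restriction on the relative size of $s$ and $t$.
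\end{abstract}

\section{Introduction}

Ramsey's theorem fails when the number of colors is unrestricted. Its replacement is the Canonical Ramsey Theorem of Erd\H{o}s and Rado \cite{ER}, by which every edge coloring of a large enough complete graph contains a large clique that is monochromatic, rainbow, or lexical. Rainbow means that no color is repeated. Lexical means that, in some order of the vertices, the color of an edge determines and is determined by its later endpoint.

The \emph{constrained Ramsey number} $f(S,T)$ is the least $n$ such that every edge coloring of $K_n$ contains a monochromatic copy of $S$ or a rainbow copy of $T$. Large lexical cliques contain rainbow copies of all small trees, so this number is finite whenever $T$ is a tree.

For trees $S$ and $T$ with $s$ and $t$ edges, Jamison, Jiang, and Ling \cite{JJL} proved that $f(S,T)$ lies between $\Omega(st)$ and $O(st\cdot\mathrm{diam}(T))$, and conjectured that the lower bound gives the right order. Their bounds are furthest apart when $T$ is the $t$-edge path $P_t$, and later work has concentrated on this case. Wagner \cite{W} showed that $f(S,P_t)=O(s^2t)$, and Loh and Sudakov \cite{LS} obtained $O(st\log t)$. Gishboliner, Milojevi\'c, Sudakov, and Wigderson \cite{GMSW} improved this to $O_k(st\,\alpha_k(t))$ for every $k$, where $\alpha_k$ is the $k$th function of the inverse Ackermann hierarchy. For exact results on very short rainbow paths, see \cite{GLS, LL}.

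The following variant of the affine plane construction in \cite{LS} shows that $f(S,T)\ge(1-o(1))st$ for all pairs of trees, as $s,t\to\infty$. Let $p$ be a prime, and take the vertex set $\{1,\dots,s\}\times\mathbb Z_p$. If $i\not\equiv i'\pmod p$, color the edge between $(i,a)$ and $(i',a')$ by its slope $(a-a')/(i-i')\in\mathbb Z_p$. The other edges form disjoint cliques of order at most $s+p$. Cut each clique into $q=O(1+p/s)$ blocks of size at most $s/2$, indexed by $\mathbb Z_q$. Using $q$ new colors, color each of its edges by the sum of the indices of its ends. Every monochromatic component has at most $s$ vertices, so there is no monochromatic $S$. By the prime number theorem we can choose $p=(1-o(1))t$ with $p+q<t$, and then there is no rainbow $T$ either.

Our main result is that, for paths, this construction is asymptotically optimal.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an $s_0$ such that, for all $s,t\ge s_0$ and every tree $S$ with $s$ edges,
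\[
(1-\eps)st\le f(S,P_t)\le(1+\eps)st .
\]
\end{theorem}

Enlarging $S$ or $t$ cannot decrease $f(S,P_t)$, so it follows that $f(S,P_t)=O(st)$ for all $s$ and $t$.

\medskip

We finish the introduction by comparing our proof with the earlier ones. The arguments of \cite{LS, GMSW} pass to a set in which every vertex has a color of its own, and every edge has the color of one of its ends or one of a few ``rogue'' colors. They then attach directed paths to the rogue edges. We borrow this structure, but passing to such a set discards a constant fraction of the vertices, which we cannot afford. We therefore split almost all the vertices into two parts. The lower part has the structure just described, and we treat all of its scales at once by a random assignment of vertices to paths. In the upper part, paths can be joined to each other cheaply, and we pack it with paths of bounded length using linear programming duality.

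As in \cite{LS}, we rely on median orders, whose use for embedding paths and trees goes back to Havet and Thomass\'e \cite{HT}.

\begin{definition*}
A \textbf{median order} of a tournament is an ordering of its vertices with the largest possible number of edges directed from an earlier vertex to a later one.
\end{definition*}

In a median order, each vertex sends edges to at least half of any interval that immediately follows it, since otherwise we could move it past that interval. Likewise it receives edges from at least half of any interval that immediately precedes it. In particular, every tournament has a directed Hamiltonian path. We need the following further consequence, which resembles the short path arguments for degree orderings in \cite{P}.

\begin{lemma}\label{lem:median}
Suppose that $v$ precedes $w$ in a median order, with $x\ge2$ vertices between them. Then there are at least $x/100$ directed paths of length two, or at least $x^2/100$ directed paths of length three, from $v$ to $w$ through these vertices.
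\end{lemma}

\begin{proof}
Let $J$ be the set of vertices between $v$ and $w$. Let $A\subseteq J$ consist of the out-neighbors of $v$, and $B\subseteq J$ of the in-neighbors of $w$. We may assume that $|A\cap B|<x/100$. Since $|A|,|B|\ge x/2$, also $|J\setminus(A\cup B)|<x/100$.

The set $A$ contains at least half of the first $\lfloor x/2\rfloor$ vertices of $J$, and $B$ contains at least half of the rest. Hence there are at least $x^2/18-x^2/400\ge x^2/20$ pairs $(a,b)$ with $a\in A$, $b\in J\setminus A$, and $a$ before $b$. Moving all of $A$ to the end of $J$ reverses the order of exactly these pairs, so at least half of them are directed from $a$ to $b$. At most $x^2/100$ have $b\notin B$. This leaves at least $x^2/100$ edges from $A$ to $B$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The absence of a monochromatic $S$ enters only through the Erd\H{o}s--S\'os theorem: a graph with average degree greater than $s-1$ contains every tree with $s$ edges. This was proved in 2026 by GPT-6 Astra; see \cite{RS, Wood}. It implies that each color has at most $d|X|$ edges inside any vertex set $X$, where $d=\lfloor s/2\rfloor$. By Hall's theorem, the edges of each color can then be oriented with all out-degrees at most $d$. So the upper bound in Theorem \ref{thm:main} follows from the next statement.

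\begin{theorem}\label{thm:tournament}
Let $G$ be an edge-colored tournament on $n$ vertices in which no vertex has more than $d$ out-edges of any one color, and put $m=n/d$. If $d,m\to\infty$, then $G$ contains a rainbow path, not necessarily directed, with at least $(1/2-o(1))m$ edges.
\end{theorem}

We work with a sequence of such tournaments, and pass to subsequences whenever convenient. Note that both $d$ and $m$ are $o(n)$. Paths and walks may ignore the directions of edges, unless they are called directed.

A walk is \emph{proper} if, whenever two consecutive edges both point to their common vertex, they have different colors. We measure families of walks by their \emph{density}: a walk with $j$ vertices, not counting any ends that were prescribed in advance, contributes $n^{-j}$.

\begin{lemma}\label{lem:walks}
Consider walks with at most $k$ edges, in which one or both ends may be prescribed. Assume that prescribed ends are distinct, and that the edge at each of them points away from it. The walks containing a given color have density $O(1/m)$, and those containing a given non-prescribed vertex have density $O(1/n)$. The proper walks that are not rainbow paths have density $O(1/m)$. The implied constants depend only on $k$.
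\end{lemma}

\begin{proof}
The bound for a given vertex is clear, and walks that repeat a vertex also have density $O(1/n)$. The head of an edge is never prescribed, and there are at most $d=n/m$ choices for it once the tail and the color are known. This gives the bound for a given color. Finally, if two edges of a proper path have the same color, then the head of one of them is not on the other. There are at most $d$ choices for this head, given all the other vertices.
\end{proof}

\subsection{Splitting the tournament}

Fix a small $\eps>0$. We first find the upper part $W$ and the lower part $U$, along with a set $I$ that will serve for connections.

\begin{lemma}\label{lem:split}
There are disjoint sets $I,W,U\subseteq V(G)$, a color $c_w$ for each $w\in U$, which we say $w$ \emph{owns}, and constants $k$ and $\beta>0$, with the following properties.
\begin{description}
\item[(i)] $|I|=\Omega(n)$ and $|W|+|U|\ge(1-5\eps)n$.
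\item[(ii)] No color has more than $d$ owners. Each $w\in U$ receives an edge of color $c_w$ from all but $o(n)$ vertices of $I\cup W$. All but $o(n^2)$ edges of $G[U]$ have the color owned by their head.
\item[(iii)] For all $v\in I\cup W$ and $u\in W$, the proper walks from $v$ to $u$ that have at most $k$ edges and begin with an out-edge of $v$ have density at least $\beta$.
\end{description}
\end{lemma}

\begin{proof}
Cut a median order of $G$ into $q=\lceil1/\eps\rceil$ consecutive intervals $I_1,\dots,I_q$, as equal as possible. Put $A_j=I_1\cup\dots\cup I_j$ and $B_j=I_{j+3}\cup\dots\cup I_q$. A \emph{$j$-lift} is a triple $(u,w,u')$ with $u,w\in B_j$ and $u'\in A_j$, such that $u\to w$ and the edges $uw$ and $wu'$ have different colors. Let $\ell\ge1$ be the least index for which there are only $o(n^3)$ $\ell$-lifts. It exists because $B_q$ is empty. For each $j<\ell$ we may assume that there are $\Omega(n^3)$ $j$-lifts. Set $I=I_1$ and $W=A_\ell\setminus A_2$.

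A whole interval separates $A_{j+1}$ from $B_j$. By Lemma \ref{lem:median}, the directed paths of length at most three from any vertex of $A_{j+1}$ to any vertex of $B_j$ have density $\Omega(1)$. Starting at $v\in A_\ell$, we can therefore walk to the start of any $(\ell-1)$-lift and follow it into $A_{\ell-1}$, then do the same with any $(\ell-2)$-lift, and so on until we are in $I_1$. From there Lemma \ref{lem:median} takes us to any $u\in W$. These walks are proper, which proves (iii).

Choose $\zeta=o(1)$ so that there are at most $\zeta^3n^3$ $\ell$-lifts. A tournament has at most $2x+1$ vertices of in-degree at most $x$. So all but $o(n)$ vertices $w\in B_\ell$ have at least $\zeta n$ in-neighbors in $B_\ell$, and are the middle vertex of at most $\zeta^2n^2$ $\ell$-lifts. Such a $w$ has an in-neighbor $u\in B_\ell$ for which $(u,w)$ extends to at most $\zeta n$ of these lifts. Let $w$ own the color $c_w$ of $uw$.

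All but $\zeta n$ edges between $w$ and $A_\ell$ have color $c_w$, and at most $d=o(n)$ of those point away from $w$. Each edge into $w$ from $B_\ell$ in another color lies in $\Omega(n)$ $\ell$-lifts, so there are $o(n)$ such edges. Since at most $d|A_\ell|$ edges of any color leave $A_\ell$, no color has more than $(1+o(1))d$ owners. Delete $o(n)$ vertices to reduce this to $d$, and let $U$ be the set of remaining owners. This gives (ii). Only four intervals and $o(n)$ further vertices lie outside $W\cup U$, so (i) holds too.
\end{proof}

\subsection{Building a path in the lower part}

The next lemma applies to every subset of $U$. This will let us apply it last, to the vertices whose colors were not needed in $W$.

\begin{lemma}\label{lem:lower}
Let $U'\subseteq U$, and let $I'$ consist of all but $o(n)$ vertices of $I$. Then $G[U'\cup I']$ has a rainbow path with at least $|U'|/(2d)-o(m)$ edges that ends in $I'$. All but $o(m)$ of its colors are owned by vertices of $U'$.
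\end{lemma}

\begin{proof}
Fix a small $\delta>0$. It suffices to prove the bound with error $4\delta m$.

Call an edge $vw$ in $U'$ \emph{private} if $c_v\ne c_w$ and its color is one of these two. For this proof only, redirect each private edge toward the end that owns its color. Each color still has at most $d|X|$ edges in any set $X$. Call $vw$ \emph{rogue} if $c_v$, $c_w$, and the color of $vw$ are all different. These three colors form its \emph{triple}, and two rogue edges are \emph{independent} if their triples are disjoint. An edge that is neither private nor rogue joins two owners of the same color.

\step{Separating the scales}
There are $o(n^2)$ rogue edges. So for some positive integer $r_0=o(m)$, we can delete $o(n)$ vertices from $U'$ to obtain a set $U_0$ in which all rogue degrees are at most $dr_0$. We construct sets $U_0\supseteq U_1\supseteq\cdots$ and integers $r_i$ as follows. Writing $h_i=d\sqrt{(r_i+1)m}$, we maintain that
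\begin{description}
\item[(a)] every $X\subseteq U_i$ spans at most $dr_i|X|$ rogue edges;
\item[(b)] all rogue degrees in $U_i$ are at most $h_i$;
\item[(c)] if $i\ge1$, the rogue edges in $U_i$ have at most $r_i$ colors, none of which is owned in $U_i$.
\end{description}

Suppose that $r_i\ge1$, and put $r_i'=\lceil(1-\delta)r_i\rceil$. Take a median order of $U_i$ and scan it from last to first, greedily collecting a family $\mathcal V_i$ of independent rogue edges among the scanned vertices. Stop when $|\mathcal V_i|=r'_i$ or the vertices run out, and let $X_i$ be the scanned set. Let $Y_i$ consist of the vertices before $X_i$, except for the last $\lceil2000h_i\rceil$ of them. If $Y_i$ is nonempty, then $|\mathcal V_i|=r_i'$.

Delete from $X_i$ all owners of colors in the triples of $\mathcal V_i$. If the scan was stopped by an $r_i'$th edge, this deletes the vertex scanned last. By the greedy choice, the color of each remaining rogue edge lies in one of the first $r_i'-1$ triples. For $i\ge1$, by (c), it must be the color of the corresponding edge itself. So we may take $r_1=3r_0$, and $r_{i+1}=r'_i-1<(1-\delta)r_i$ for $i\ge1$. Now delete the vertices of rogue degree more than $h_{i+1}$, of which there are at most $2dr_{i+1}n/h_{i+1}\le2h_{i+1}$. The remaining set $U_{i+1}$ satisfies (a)--(c).

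Eventually $r_\kappa=0$, and we put $Y_\kappa=U_\kappa$. The $r_i$ decrease geometrically from $r_1$ onward, so the $Y_i$ cover all but $O(\sum_ih_i)=O(d\sqrt{r_0m})=o(n)$ vertices of $U_0$.

Let $\mathcal F_\kappa=\emptyset$. For $i=\kappa-1,\dots,0$, obtain $\mathcal F_i$ from $\mathcal F_{i+1}$ by adding the edges of $\mathcal V_i$ that are independent of all its members. An edge of $\mathcal F_{i+1}$ lies in $U_{i+1}$, so it can conflict with $\mathcal V_i$ only through its own color, and thus excludes at most one edge. Hence $\mathcal F_i$ is an independent family in $X_i$ with $|\mathcal V_i|\le|\mathcal F_i|=O(r_i)$.

\step{Choosing the vertices}
We will build one directed path, called a \emph{strand}, into each end of each edge of $\mathcal F_0$, and one further strand with no prescribed end. The set $Y_i$ will supply the further strand and the strands belonging to $\mathcal F_i$. Their number is $L_i=2|\mathcal F_i|+1$, which is at least $2(1-\delta)r_i$ if $Y_i\ne\emptyset$.

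Independently for each color, select at most one owner, in such a way that each vertex is selected with probability $1/d$. Assign each selected vertex of $Y_i$ to one of the $L_i$ strands uniformly at random. Whenever a rogue edge inside $Y_i$ has both ends assigned to the same strand, deselect one end. By (a), the expected number of vertices left in $Y_i$ is at least
\[
\frac{|Y_i|}{d}-\frac{dr_i|Y_i|}{d^2L_i}\ge\Big(\frac12-\delta\Big)\frac{|Y_i|}{d}.
\]
So we can fix a selection of between $|U'|/(2d)-\delta m-o(m)$ and $m$ vertices. Deselect the $o(m)$ vertices whose colors lie in the triples of $\mathcal F_0$. The vertices of $Y_i$ assigned to any one strand span only private edges.

\step{Connecting them}
Let $i<\kappa$, $v\in Y_i$, and $w\in X_i$. We claim that $U_i$ contains at least $h_i/d$ directed private paths of length two or three from $v$ to $w$, whose interior vertices all own different colors. Indeed, there are $x\ge2000h_i$ vertices between $v$ and $w$, and by (b) the non-private edges have maximum degree at most $2h_i$. If we have chosen fewer than $h_i/d$ paths, the colors of their interior vertices have at most $2h_i$ owners. These owners and the non-private edges spoil at most $6h_i$ paths of length two and $10h_ix$ paths of length three. So Lemma \ref{lem:median} provides another path.

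Reserve each color independently with probability $\delta$. There are $O(m^2)$ pairs $v,w$ in which each vertex is selected or is an end of an edge of $\mathcal F_0$. Since $h_i/d\ge\sqrt m$, the Chernoff and Markov inequalities give an outcome in which each such pair has at least $\delta^2h_i/(2d)$ paths whose interior vertices own only reserved colors, and at most $2\delta m$ selected vertices own a reserved color. Deselect the latter vertices.

For each strand, take a directed Hamiltonian path on its selected vertices in each $Y_i$. Join these paths in order of increasing $i$, and join the last one to the prescribed end, using the reserved paths. We make the connections that start in $Y_i$ for $i=\kappa-1,\dots,0$ in turn. At stage $i$ we must avoid the colors of the earlier connections, and those colors in the triples of $\mathcal F_0$ that have owners in $U_i$. These are $O(r_i)=o(h_i/d)$ colors, so a suitable path is always available.

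Now the vertices on the strands own different colors, and none of them owns the color of an edge of $\mathcal F_0$. Each edge of a strand has the color of its head, so the color owned by the first vertex of a strand is still unused. By Lemma \ref{lem:split}(ii), any two first vertices $w,w'$ have $\Omega(n)$ common neighbors in $I'$ in the colors $c_w$ and $c_{w'}$. Traverse the further strand backward and step into $I'$. Then, for each edge of $\mathcal F_0$ in turn, go forward along one of its strands, cross the edge, go backward along the other, and step to a new vertex of $I'$. This path is rainbow and has at least one edge for each selected vertex. Only the $o(m)$ edges of $\mathcal F_0$ can have colors that are not owned in $U'$.
\end{proof}

\subsection{Packing paths in the upper part}

Let $\theta_cd$ be the number of owners of the color $c$. Using $c$ in $W$ gains one edge, but costs $\theta_c/2$ in Lemma \ref{lem:lower}. We therefore give $c$ the \emph{weight}
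\[
g_c=1-\theta_c/2\in[1/2,1],
\]
and write $g(\Sigma)$ for the total weight of a set $\Sigma$ of colors.

By Lemma \ref{lem:split}(ii), all but $o(n^2)$ edges between $W$ and $U$ point into $U$ and have the color owned by their head. So after removing $o(n^2)$ edges, each vertex of $G[W]$ has at most $(1-\theta_c)d\le g_cd$ out-edges of color $c$ within $W$. Suppose that all but $\gamma n^2$ edges inside a set $X\subseteq W$ have colors in $\Sigma$. Then $\binom{|X|}2\le d|X|g(\Sigma)+(\gamma+o(1))n^2$, and hence
\begin{equation}\label{eq:density}
g(\Sigma)\ge\frac{|X|}{2d}-(\sqrt\gamma+o(1))m .
\end{equation}

We will find a fractional packing and then round it. A \emph{fractional matching} of a hypergraph gives each edge $e$ a mass $x_e\ge0$, so that the \emph{load} of each vertex, meaning the total mass of the edges through it, is at most $1$. The following lemma is proved in the appendix.

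\begin{lemma}\label{lem:round}
Let $x$ be a fractional matching of total mass $O(m)$ in a hypergraph whose edges have bounded size and bounded values $b_e\ge0$. Suppose that some edges contain one marked pair of vertices, and that the marked pairs form a bipartite graph. Suppose also that, for every pair of vertices, the edges containing it other than as their marked pair have total mass $o(1)$. Then there is a matching of total value at least $\sum_ex_eb_e-o(m)$.
\end{lemma}

\begin{lemma}\label{lem:upper}
For every fixed $K\ge2$, the tournament $G[W]$ contains vertex-disjoint paths, each with between $K$ and $3K$ edges, whose union is rainbow and has weight at least $|W|/(2d)-o(m)$.
\end{lemma}

\begin{proof}
Throughout this proof all vertices and edges are in $G[W]$. Fix a small $\delta>0$, and then constants with $\delta,1/K\gg\alpha\gg\eta,1/C>0$. We obtain the bound with error at most $10\delta m$. A family with $m$ colors already has weight at least $m/2\ge|W|/(2d)$, so we may assume that each family we construct has fewer than $m$ colors, and hence $O(m)$ vertices.

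\step{Light edges}
A color is \emph{heavy} at $w$ if $w$ has at least $\eta n$ in-edges of that color. Each color is heavy at no more than $d/\eta$ vertices. An edge is \emph{light} if its color is not heavy at its head.

Any $\alpha^2n^2$ light edges contain a rainbow $K$-edge path. Indeed, they contain a subgraph of minimum degree at least $\alpha^2n$. There a proper walk can always be extended in at least $(\alpha^2-\eta)n$ ways, and Lemma \ref{lem:walks} applies.

Call a color \emph{diffuse} if it has at least $\alpha dn$ light edges. Consider a maximal family of $K$-edge paths, disjoint in vertices and colors, that consist of light edges in non-diffuse colors. It shows that there are at most $m\cdot\alpha dn+O(mn)+\alpha^2n^2\le2\alpha n^2$ light edges in non-diffuse colors. We \emph{discard} all such edges; the maximal family is not used again. Similarly, given any set of diffuse colors and any $O(m)$ vertices to avoid, we can greedily cover all but $2\alpha m$ of these colors by disjoint rainbow $K$-edge paths that use no other colors.

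\step{Open paths}
An \emph{open path} is a rainbow path, possibly a single vertex, together with two further distinct colors that are heavy at its first and last vertex respectively. Among any $\lceil2/\eta\rceil$ sets of size at least $\eta n$, some two share $\Omega(n)$ elements. Hence, given many open paths that are disjoint in vertices and colors, we can join two of them through a new common neighbor, using one heavy color of each.

Apply this repeatedly to open paths with fewer than $K$ colors. Then realize the two heavy colors of each open path by edges to new vertices. In this way, disjoint open paths with at most $3K$ colors each yield paths as in the lemma, covering all but $O(1)$ of their colors.

\step{Forks}
A \emph{fork} is a one-vertex open path with two non-diffuse colors. Let $M$ be a largest family of forks that are disjoint in vertices and colors. Define a graph $\Gamma$ on the non-diffuse colors, whose edges are the color pairs of the forks in $M$ and of all forks at vertices not used by $M$. We regard $M$ as a matching in $\Gamma$.

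If two edges $c_1c_2$ and $c_3c_4$ outside $M$ occur in this order on an $M$-alternating path and come from the same vertex of $W$, then $c_1c_4$ is a shortcut. So switching along a shortest alternating path gives forks at distinct vertices. In particular, $M$ is a maximum matching of $\Gamma$. By the Gallai--Edmonds theorem \cite{LP}, there is a set $A\subseteq V(\Gamma)$ such that:
\begin{itemize}
\item $M$ contains a perfect matching of each even component of $\Gamma-A$;
\item each odd component $Q$ of $\Gamma-A$ has a perfect matching after deleting any one color, and the edges of $M$ inside $Q$ cover all but one color of $Q$;
\item $M$ matches $A$ into distinct odd components.
\end{itemize}

Call an odd component \emph{small} if it has at most $1/\delta$ colors, and \emph{large} otherwise. There are at most $3\delta m$ large ones. For each small $Q$ and each $c\in Q$, switch along a shortest alternating path in $Q$ to get a family $M_{Q,c}$ of disjoint forks covering exactly $Q\setminus\{c\}$. The non-diffuse colors that are heavy at a vertex not used by $M$ form a clique in $\Gamma$, so they meet at most one component of $\Gamma-A$. Thus families for different components use different vertices.

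Together, $M$ and the families $M_{Q,c}$ use $O(m)$ vertices. Discard the edges at these vertices. For any other vertex $w$, let $Q(w)$ be the small component containing a color heavy at $w$, if there is one. A given component equals $Q(w)$ for only $O(d)$ vertices $w$.

Let $H$ consist of $A$ and the diffuse colors. If $Q(w)$ is defined, then each undiscarded edge into $w$ has its color in $Q(w)$ or in $H$. We now call such an edge \emph{private} or \emph{rogue}, respectively.

\step{The linear program}
The \emph{resources} are the colors in $H$ and the odd components. Give them the values $b_c=g_c$ for $c\in H$, $b_Q=\min_{c\in Q}g_c$ for small $Q$, and $b_Q=0$ for large $Q$. Put
\[
g_0=g(V(\Gamma)\setminus A)-\sum_Qb_Q\ge0 .
\]
A \emph{chain} is a directed walk of private edges, possibly a single vertex, such that $Q(w)$ is defined for each of its vertices $w$. It uses these components as resources. There are four kinds of \emph{gadgets}:
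\begin{enumerate}
\item a single diffuse color;
\item a fork of $M$ containing a color $a\in A$, which uses $a$ and the component of its other color;
\item a chain with $K$ vertices;
\item two chains with at most $K$ vertices each, ending at $v$ and $w$, together with a rogue edge $v\to w$, whose color is also used.
\end{enumerate}
In kinds 3 and 4 we require the components used to be distinct. The value $b(\Lambda)$ of a gadget $\Lambda$ is the total value of its resources, and is at least $1/2$.

Suppose that we have gadgets of total value $b$, disjoint in resources and vertices. The first vertex $w$ of each chain has a heavy color in $Q(w)$. With these colors, gadgets of kind 3 extend to $K$-edge paths, and those of kind 4 become open paths. For each small $Q$ add the forks $M_{Q,c}$, where $c$ is the color of $Q$ used by a gadget, or a color of least weight if there is none. For every other component add the forks of $M$ inside it. Join up the open paths, and then cover the unused diffuse colors as described above. We obtain paths as in the lemma, of weight at least
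\begin{equation}\label{eq:realize}
g_0+b-3\delta m-2\alpha m-O(1).
\end{equation}

Let $\mathrm{OPT}$ be the maximum of $\sum_\Lambda x_\Lambda b(\Lambda)$ over $x\ge0$, subject to two conditions. Each resource has load at most $1$, and $x_\Lambda\le Cmn^{-j}$ for each gadget of kind 3 or 4 with $j$ vertices. Take an optimal $x$, and scale it down to value $m$ if $\mathrm{OPT}>m$.

Regard each gadget as a hyperedge consisting of its resources and, for kinds 3 and 4, its vertices. Mark the two resources of a gadget of kind 2, and mark the rogue color together with $Q(w)$ in a gadget of kind 4. Every marked pair joins a color in $H$ to a component, so the marked pairs form a bipartite graph. Each vertex of $W$ has load $O(m/n)=o(1)$.

Two given resources occur as an unmarked pair in only $O(n^j/m^2)$ gadgets with $j$ vertices. This is because prescribing a component leaves $O(d)$ choices for its vertex, and prescribing the rogue color leaves at most $d$ choices for $w$ once $v$ is known. So these gadgets have mass $O(1/m)$, and Lemma \ref{lem:round} yields disjoint gadgets of value at least $\min(\mathrm{OPT},m)-o(m)$. In view of \eqref{eq:realize}, it remains to show that if $\mathrm{OPT}<m$, then
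\begin{equation}\label{eq:goal}
g_0+\mathrm{OPT}\ge\frac{|W|}{2d}-2\delta m .
\end{equation}

\step{Prices}
Linear programming duality gives each resource $\rho$ a price $y_\rho\ge0$, with $\sum_\rho y_\rho\le\mathrm{OPT}$. Define the \emph{profit} of a gadget or chain to be the sum of $b_\rho-y_\rho$ over its resources. Gadgets of kinds 1 and 2 have profit at most $0$. A gadget of kind 3 or 4 with $j$ vertices and profit at least $\alpha$ contributes at least $\alpha Cmn^{-j}$ to the dual objective. Hence such gadgets have density at most $1/(\alpha C)<\alpha^{2K+1}$.

Call $w$ \emph{cheap} if $Q(w)$ is defined and $b_{Q(w)}-y_{Q(w)}\ge\delta$. Let $\pi_w$ be this difference if $w$ is cheap, and $0$ otherwise.

Every diffuse color has $y_c\ge g_c$. If $y_a<g_a$ for some $a\in A$, then the component $Q$ matched to $a$ has $y_Q\ge b_Q+(g_a-y_a)$, and we transfer $g_a-y_a$ from $y_Q$ to $y_a$. This changes neither the total price nor any $\pi_w$, and does not increase the profit of any gadget on cheap vertices. So we may assume that $y_c\ge g_c$ for all $c\in H$, and that
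\begin{equation}\label{eq:rare}
\begin{gathered}
\text{the gadgets of kinds 3 and 4 on cheap vertices with profit}\\
\text{at least $\alpha$ have density less than $\alpha^{2K+1}$.}
\end{gathered}
\end{equation}
When applying \eqref{eq:rare} we may overlook the requirement of distinct components, since the sequences violating it have density $o(1)$.

\step{Depths}
Let $W_1$ be the set of cheap vertices, and let $W_{j+1}$ consist of the vertices in $W_j$ with at least $\alpha n$ private in-edges from $W_j$. If $W_{K+1}$ were nonempty, then chains of $K$ cheap vertices would have density at least $\alpha^K$, contradicting \eqref{eq:rare}. So the \emph{levels} $W_j\setminus W_{j+1}$, $1\le j\le K$, partition $W_1$.

We define a depth $D(w)$ for each cheap $w$, level by level. Consider the vertices in earlier levels that send a private edge to $w$. If there are fewer than $\alpha n$ of them, set $D(w)=\pi_w$. Otherwise take $\lceil\alpha n\rceil$ of them with the largest depths, and let $D(w)$ be $\pi_w$ plus the least of these depths. Then $\pi_w\le D(w)\le K$. By induction on the level, the chains of at most $K$ cheap vertices that have prescribed last vertex $w$ and profit at least $D(w)$ have density at least $\alpha^{K-1}$.

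By construction, all but $2\alpha n^2+n$ private edges $v\to w$ between cheap vertices satisfy
\begin{equation}\label{eq:private}
D(v)\le D(w)-\pi_w .
\end{equation}
Moreover, all but $\alpha n^2$ rogue edges $v\to w$ between cheap vertices have a color $c$ with
\begin{equation}\label{eq:rogue}
y_c-g_c>D(v)+D(w)-\alpha .
\end{equation}
Otherwise, attaching chains at both ends of the violating edges would give gadgets of profit at least $\alpha$ and density at least $\alpha^{2K-1}$, contrary to \eqref{eq:rare}. Discard the edges violating \eqref{eq:private} or \eqref{eq:rogue}. In total we have discarded at most $6\alpha n^2$ edges, so we can use \eqref{eq:density} with error $3\sqrt\alpha\,m$.

\step{Summing the prices}
For $2\delta<\tau<1$, let $X_\tau=\{w\in W:\pi_w\le\tau/2\}$. If an undiscarded edge in $X_\tau$ has its color in a small component $Q$, then $Q=Q(w)$ for its head $w$. In that case $b_Q-y_Q\le\tau/2\le\tau b_Q$. So \eqref{eq:density} gives
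\[
g_0+g(H)+\sum_{Q:\ y_Q\ge(1-\tau)b_Q}b_Q\ \ge\ \frac{|X_\tau|}{2d}-3\sqrt\alpha\,m .
\]
Integrating over $\tau$, we obtain
\begin{equation}\label{eq:first}
g_0+g(H)+\sum_Qy_Q\ \ge\ \frac1{2d}\sum_{w\in W}(1-2\delta-2\pi_w)-3\sqrt\alpha\,m .
\end{equation}

Next, for $\alpha/2<\xi\le K$, let $Z_\xi$ be the set of cheap $w$ with $D(w)-\pi_w<\xi\le D(w)$. By \eqref{eq:private}, every undiscarded edge in $Z_\xi$ is rogue. By \eqref{eq:rogue}, its color satisfies $y_c-g_c>2\xi-\alpha$. As weights are at most $1$, \eqref{eq:density} shows that $H$ has at least $|Z_\xi|/(2d)-3\sqrt\alpha\,m$ colors with this property. Integrating over $\xi$ and doubling, we obtain
\begin{equation}\label{eq:second}
\sum_{c\in H}(y_c-g_c)\ \ge\ \frac1d\sum_{w\in W}\Big(\pi_w-\frac\alpha2\Big)-6K\sqrt\alpha\,m .
\end{equation}
When we add \eqref{eq:first} and \eqref{eq:second}, the terms $\pi_w$ cancel and the left side becomes $g_0+\sum_\rho y_\rho$. This proves \eqref{eq:goal}, and with it the lemma.
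\end{proof}

\subsection{Linking the pieces}

We now complete the proof of Theorem \ref{thm:tournament}. Let $K$ be a large constant, to be chosen at the end. We first find disjoint \emph{pieces} in $W$, each with between $K$ and $3K$ colors, whose set $F$ of colors satisfies
\begin{equation}\label{eq:pieces}
g(F)\ge\frac{|W|}{2d}-2\eps m .
\end{equation}
We also specify \emph{links}, which are walks by which a piece can be entered from a vertex $v\in I\cup W$ outside it. There are two cases, according to the number of \emph{valleys} in $W$, that is, configurations $u\to w\leftarrow u'$ whose two edges have different colors.

\step{Case 1: there are $\Omega(n^3)$ valleys}
The pieces are the paths from Lemma \ref{lem:upper}. A link from $v$ to a piece with first vertex $v'$ consists of a valley $u\to w\leftarrow u'$, a walk from $v$ to $u$, and the reverse of a walk from $v'$ to $u'$. Both walks are as in Lemma \ref{lem:split}(iii).

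\step{Case 2: there are $o(n^3)$ valleys}
Let $c'_w$ be the most frequent color on the edges into $w$ from $W$. If $a_w$ of these edges have other colors, then $w$ is the middle of at least $a_w^2/2$ valleys. Thus all but $o(n^2)$ edges $v\to w$ in $W$ have color $c'_w$. Let $W'$ be the set of $w\in W$ with at least $\eps n$ such in-edges of color $c'_w$. Then $|W\setminus W'|\le(2\eps+o(1))n$, and each color equals $c'_w$ for at most $d/\eps$ vertices of $W'$.

Here a piece is a directed path on $K$ vertices $w\in W'$ with distinct colors $c'_w$, in which every edge has the color of its head. All $K$ of these colors count as colors of the piece. Take a maximal family of pieces with disjoint colors. Only $o(n)$ vertices $w\in W'$ have $c'_w\notin F$, since otherwise a Hamiltonian path on $K$ randomly chosen such vertices would be another piece with probability $1-o(1)$. So \eqref{eq:pieces} follows from \eqref{eq:density}, applied to $W'$.

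A link from $v$ to a piece with first vertex $w$ is a walk as in Lemma \ref{lem:split}(iii), from $v$ to any $u\in W$ that is joined to $w$ in color $c_w'$. We enter the piece along the edge $uw$, which we do not count as part of the link.

\medskip

In both cases the links are proper walks with at most $k_0=2k+2$ edges, and Lemma \ref{lem:walks} applies to them. The links from any $v$ to any piece have density at least some constant $\beta_0>0$. Neither $k_0$ nor $\beta_0$ depends on $K$. Since any $m$ colors have weight at least $|W|/(2d)$, we may assume that there are at most $m/K+1$ pieces.

We set aside colors for the links. Toss one coin for each piece and one for each color outside $F$, each showing heads with probability $\eps$. A head for a color \emph{reserves} it. A head for a piece removes the piece and reserves all its colors.

For a given $v$ and a given piece, the links having only reserved colors have expected density at least $\eps^{k_0}\beta_0$. By Lemma \ref{lem:walks}, one coin changes this density by $O(K/m)$. The sum of these bounds over all coins is $O(1)$, as each link involves at most $k_0$ coins. By the bounded differences inequality, the density is at least $\beta_1=\eps^{k_0}\beta_0/2$ with probability $1-e^{-\Omega(m)}$.

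Call $v$ \emph{good} if this holds for every piece not containing $v$. With probability $1-o(1)$, the last vertices of all the pieces are good, and the set $I'$ of good vertices in $I$ has size $|I|-o(n)$.

Let $F'$ be the set of colors of the remaining pieces, and let $U'$ be the set of owners of the unreserved colors outside $F$. The quantity $|F'|+|U'|/(2d)$ has expectation $(1-\eps)\Psi$ and never exceeds $\Psi$, where
\[
\Psi=|F|+\frac12\sum_{c\notin F}\theta_c=g(F)+\frac{|U|}{2d}\ge\Big(\frac12-5\eps\Big)m .
\]
So it is at least $(1-2\eps)\Psi$ with probability at least $1/2$. Fix an outcome with all these properties.

Apply Lemma \ref{lem:lower} to $U'$ and $I'$ to obtain a path $P$ ending at a good vertex. If $P$ has more than $m$ edges we are done, so assume that it does not. Only $o(m)$ of its colors can be reserved or lie in $F'$. Remove the pieces containing any of them, which loses $o(m)$ colors.

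Now extend $P$ through the remaining pieces one at a time, using links with reserved colors. Each link must be a rainbow path, and must avoid the $O(m)$ vertices in use, other than its prescribed ends. It must also avoid the at most $k_0(m/K+1)+o(m)$ reserved colors that are already on the path. By Lemma \ref{lem:walks}, these conditions exclude links of density at most $C_0/K+o(1)$, where $C_0$ depends only on $k_0$. If we choose $K>2C_0/\beta_1$, a suitable link always exists.

The resulting path is rainbow and has at least $(1-2\eps)(1/2-5\eps)m-o(m)$ edges. As $\eps$ was arbitrary, this proves Theorem \ref{thm:tournament}, and hence Theorem \ref{thm:main}. \hfill$\Box$

\section{Concluding remarks}

The construction in the introduction works for every rainbow tree, so it is natural to ask whether $f(S,T)=(1+o(1))st$ for all pairs of trees. We have not proved this. Our argument uses the shape of the path in an essential way: each rogue edge serves as a turning point for two directed paths. This supplies the factor of two in $L_i=2|\mathcal F_i|+1$ and in \eqref{eq:second}, and we need it in both places. In a tree with many pendant paths, it seems that only one side of a turning point can be counted on.

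Theorem \ref{thm:main} also requires both parameters to grow, and our proof gives no explicit rate of convergence. It would be interesting to know whether $f(S,P_t)=(s-1+o(1))t$ for each fixed tree $S$ with $s\ge2$ edges. In that range the rainbow path occupies a constant fraction of the vertices, whereas we have repeatedly used the fact that $m=o(n)$.

\appendix
\section{Appendix: rounding a fractional matching}

When there are no marked pairs, Lemma \ref{lem:round} is Kahn's weighted form \cite{K} of the Frankl--R\"odl--Pippenger theorem, which we use as a black box. Explicitly, suppose that edge sizes and values are bounded, the total mass is $O(m)$, and the \emph{codegree} of each pair of vertices, meaning the mass of the edges containing it, is $o(1)$. Then some matching has value at least $\sum_ex_eb_e-o(m)$.

Kahn and Kayll \cite{KK} showed how to allow large codegrees in the corresponding covering problem, and Lemma \ref{lem:round} is in the spirit of their result. Because our marked pairs form a bipartite graph, the standard device of splitting a graph along alternating trails gives a direct reduction to Kahn's theorem.

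\begin{proof}[Proof of Lemma \ref{lem:round}]
Fix $\eps>0$, and let $x_{uv}$ be the mass of the hyperedges whose marked pair is $uv$. We may assume that $m^{-1}\sum_{x_{uv}\ge1/j}x_{uv}$ converges for each positive integer $j$. These limits are increasing and bounded. So there are a constant $\beta>0$ and a function $\beta'=o(1)$ such that the pairs with $\beta'\le x_{uv}<\beta$ carry mass at most $\eps m$. Delete the corresponding hyperedges, and unmark the pairs with $x_{uv}<\beta'$.

Let $B$ be the bipartite graph formed by the remaining marked pairs, with a pendant edge added at each of their vertices. It has $O(m/\beta)$ edges. Represent each hyperedge by its marked pair (as an edge of $B$), the pendant edges at its other vertices in $B$, and its vertices outside $B$. We call the vertices outside $B$ \emph{ordinary}. The resulting loads $x_f$ on the edges $f$ of $B$ form a fractional matching of $B$.

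Fix a power of two $N\ge1/(\eps\beta)$. By removing mass $O(\eps m)$, reduce each load $x_f$ to at most $\lfloor Nx_f\rfloor/N$. Replace $f$ by $\lfloor Nx_f\rfloor$ parallel edges, called \emph{tokens}, and spread the mass of each hyperedge evenly over all choices of tokens. We now have a hypergraph on the tokens and ordinary vertices, with the following property.

\begin{description}
\item[$(*_N)$] The multigraph $B$ has $O(m)$ tokens and maximum degree at most $N$. Tokens have load at most $1/N$, and ordinary vertices have load at most $1$. The total mass is $O(m)$, and all codegrees are $o(1)$.
\end{description}

We show how to pass from $(*_N)$ to $(*_{N/2})$, for $N\ge2$, while losing value $o(m)$. Let $\sigma=o(1)$ bound the codegrees, and choose $q\to\infty$ with $q^2\sigma\to0$. Pair up the tokens at each vertex of $B$, leaving at most one unpaired. This splits $B$ into trails, and the closed trails have even length. Delete $O(m/q)$ tokens, with their hyperedges, so that each trail has at most $q$ tokens. Also delete the hyperedges having two tokens in one trail, whose mass is $O(mq\sigma)=o(m)$.

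In each trail, keep either the odd or the even tokens, according to an independent fair coin. The maximum degree is then at most $N/2$. Multiply the mass of a hyperedge with $j$ tokens by $2^j$ if all of them are kept, and delete it otherwise. This preserves the expected value, and increases the total mass and the codegrees by at most a constant factor.

Consider an ordinary vertex or a token with old load $\lambda$, and in the latter case condition on its being kept. Its new load $L$ has mean $\lambda$ or $2\lambda$, respectively. Any one remaining coin changes $L$ by $O(q\sigma)$, and these bounds sum to $O(\lambda)$. The Efron--Stein inequality gives $\operatorname{Var}L=O(q\sigma\lambda)$, so
\[
\mathbb E\max(L-\mathbb EL-1/q,\,0)\le q\operatorname{Var}L=O(q^2\sigma\lambda).
\]
The loads $\lambda$ sum to $O(m)$, so the expected total excess is $o(m)$. Remove this excess mass, and divide all masses by $1+N/q$. Then $(*_{N/2})$ holds, and for some outcome of the coins the loss in value is $o(m)$.

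After $\log_2N$ steps we reach $(*_1)$, and Kahn's theorem gives a matching whose value is within $o(m)$ of the current fractional value. The surviving tokens are pairwise disjoint in $B$, so this is also a matching of the original hypergraph. The total loss is $O(\eps m)+o(m)$, and $\eps$ was arbitrary.
\end{proof}

\end{document}
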